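\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}

\begin{document}
\title[The dynamical Kuratowski-Mycielski Theorem]
{A short proof of the dynamical Kuratowski-Mycielski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the dynamical version of the
Kuratowski-Mycielski Theorem due to Li, L\"u and Xiao.
The nowhere meager dependent set is obtained as an ultrafilter limit of
neighborhoods of finite sets. The same construction answers a question of
Medini, Repov\v{s} and Zdomskyy on free sets.
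\end{abstract}

\maketitle

\section{Introduction}
Throughout, a dynamical system $(X,f)$ consists of a non-empty Polish space $X$
and a continuous self-map $f$ of $X$. A set $A\subset X$ is
\emph{$f$-invariant} when $f(A)\subset A$.
Many notions of chaos ask for a large set all of whose finite subsets behave
in a prescribed way, and the usual source of such sets is a theorem of
Mycielski \cite{M64}. Kuratowski \cite{K73} proved that theorem by Baire
category in the hyperspace, and Akin \cite{A04} developed it for use in dynamics.
Versions that produce invariant sets were found by Tan \cite{T16} and by
Li, L\"u and Xiao \cite{LLX}.

To state the latter, write $C(X)$ for the space of non-empty compact subsets
of $X$ with the Hausdorff metric, and $CANTOR(X)$ for the subspace formed by
the Cantor sets. Call $Q\subset C(X)$ \emph{hereditary} if it is closed under
passing to non-empty compact subsets. Its \emph{coherent list} $\alpha_Q$ is
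the sequence of relations
$R_n^Q=\{(x_1,\dotsc,x_n)\in X^n\colon\{x_1,\dotsc,x_n\}\in Q\}$.
A set $A\subset X$ is \emph{$\alpha_Q$-dependent} if these relations hold for
all tuples of distinct points of $A$, that is, if every non-empty finite subset
of $A$ belongs to $Q$. Finally, $A$ is \emph{$c$-dense} (resp.\ \emph{nowhere
meager}) if its intersection with each non-empty open set has cardinality
continuum (resp.\ is not meager in $X$).

\begin{thm}[{\cite[Theorem 1.2]{LLX}}]\label{thm:main}
Suppose that $(X,f)$ is a dynamical system, $X$ is perfect, and
$Q\subset C(X)$ is hereditary and $G_\delta$. Then the following are equivalent:
\begin{enumerate}
\item the set
$\{A\in C(X)\colon \bigcup_{j=0}^N f^j(A)\in Q\text{ for all }N\geq 1\}$
is a dense $G_\delta$ in $C(X)$;
\item some dense sequence $\{A_i\}$ in $CANTOR(X)$ satisfies
\[\bigcup_{j=0}^N\bigcup_{i=1}^N f^j(A_i)\in Q\quad\text{for all }N\geq 1;\]
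\item for each $n\geq 1$, the set
\[\Bigl\{(x_1,\dotsc,x_n)\in X^n\colon
\bigcup_{j=0}^N f^j(\{x_1,\dotsc,x_n\})\in Q\text{ for all }N\geq 1\Bigr\}\]
is a dense $G_\delta$ in $X^n$;
\item $X$ has a countable, dense, $f$-invariant, $\alpha_Q$-dependent subset;
\item $X$ has a $c$-dense, $F_\sigma$, $f$-invariant, $\alpha_Q$-dependent subset;
\item $X$ has a nowhere meager, $f$-invariant, $\alpha_Q$-dependent subset.
\end{enumerate}
\end{thm}

The proof in \cite{LLX} reduces the theorem to the case where $f$ is the
identity, and then quotes that case. Conditions (1)--(5) are covered by
\cite[Theorem 5.10]{A04}. The hard part is (6). For one binary relation it is
due to Banakh and Zdomskyy \cite{BZ15}, and in general to Medini, Repov\v{s}
and Zdomskyy \cite{MRZ17}.
The argument of \cite{MRZ17} transfers the problem to $2^{\N}$ and codes
meager relations by partitions into finite sets. It then builds continuum many
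mutually free nowhere meager sets, using an independent family of functions,
Talagrand's characterization of non-meager filters, and a product theorem for
Baire spaces. Lastly it selects points from these sets so as to escape every
meager set. (This also controls the cardinality of the resulting set,
which Theorem~\ref{thm:main} does not ask for.)

Our aim is to prove Theorem~\ref{thm:main} from scratch, with none of these
steps. We work in $X$ itself. Given a dense sequence $\{x_k\}$ as in (4), we
take small neighborhoods $V_k$ of $\{x_1,\dotsc,x_k\}$ and one free
ultrafilter $p$ on $\N$, and put
\[S=\bigl\{x\in X\colon\{k\colon x\in V_k\}\in p\bigr\}.\]
This set is dependent because each of its finite subsets lies in infinitely
many $V_k$. It is nowhere meager because every set that is comeager in a
non-empty open set contains two points such that all but finitely many $V_k$
contain one of them.

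Several ingredients are borrowed. The auxiliary family $H$ in the proof of
Theorem~\ref{thm:main} is the family $Q^f$ of \cite{LLX}, and Cantor sets are
obtained by Kuratowski's category method \cite{K73}.
Filters are already central in \cite{BZ15,MRZ17}. Letting an ultrafilter choose
between the odd and the even blocks of a partition is the classical way to see
that it is non-meager; compare \cite[Th\'eor\`eme 21]{T80}.
The closest construction we know is that of non-meager subgroups of $2^{\N}$
from an ultrafilter, by Ros\l{}anowski and Shelah \cite{RS16} and Kostana
\cite[Lemma 1]{K18}. What we add is a form of this device for arbitrary
neighborhoods of finite sets (Lemma~\ref{lem:limit}), and the observation that
it yields the whole dependent set at once.

Section 2 contains the complete proof of Theorem~\ref{thm:main}.
Section 3, which is not needed for that proof, applies Lemma~\ref{lem:limit}
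to a question from \cite{MRZ17}.

\section{The dynamical Kuratowski-Mycielski Theorem}
In this section $X$ is a non-empty perfect Polish space with a bounded complete
compatible metric $d$. For $A\subset X$, let $C(A)$ and $FIN(A)$ be the families
of non-empty compact and of non-empty finite subsets of $A$, and let
$B(A,\varepsilon)=\{x\colon d(x,A)<\varepsilon\}$.

We use the following textbook facts about the Hausdorff metric $d_H$
(see \cite[Section 4.F]{K95}). The space $C(X)$ is Polish. Its topology is
generated by the sets $C(U)$ and $\{A\colon A\cap U\neq\emptyset\}$ with $U$
open. If $D$ is dense in $X$, then $FIN(D)$ is dense in $C(X)$.
The inequality
$d_H(\bigcup_{i=1}^n A_i,\bigcup_{i=1}^n A'_i)\leq\max_i d_H(A_i,A'_i)$
shows that finite unions and the maps
$(x_1,\dotsc,x_n)\mapsto\{x_1,\dotsc,x_n\}$ are continuous.
For continuous $f$ the map $A\mapsto f(A)$ is continuous too, since $f(A)$ lies
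in (resp.\ meets) $U$ exactly when $A$ lies in (resp.\ meets) $f^{-1}(U)$.

The first two lemmas are standard, and we include their proofs.

\begin{lem}\label{lem:cantor}
$CANTOR(X)$ is comeager in $C(X)$.
\end{lem}
\begin{proof}
Let $\mathcal{G}_n$ consist of those $A\in C(X)$ that can be covered by finitely
many pairwise disjoint open sets of diameter less than $1/n$, each containing
at least two points of $A$. Having two points in an open set means meeting two
disjoint open subsets of it, so $\mathcal{G}_n$ is open. It is also dense: given
a finite set, surround its points by small disjoint balls and add a second point
from each ball. A member of $\bigcap_n\mathcal{G}_n$ is compact, has no isolated
points, and has a base of relatively clopen sets. By Brouwer's theorem
\cite[Theorem 7.4]{K95}, such a set is a Cantor set.
\end{proof}

\begin{lem}\label{lem:nbhd}
If $F\in FIN(X)$ and $W\subset C(X)$ is an open set containing $FIN(F)$, then
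$C(V)\subset W$ for some open set $V\supset F$.
\end{lem}
\begin{proof}
As $FIN(F)$ is finite, there is $\varepsilon>0$ such that $W$ contains every
compact set within distance $\varepsilon$ of a member of $FIN(F)$.
Put $V=B(F,\varepsilon)$. Each $A\in C(V)$ is within distance $\varepsilon$ of
the non-empty set $F\cap B(A,\varepsilon)$, so $A\in W$.
\end{proof}

The next lemma is the heart of the proof. Recall that the members of a free
ultrafilter $p$ on $\N$ are infinite, that $p$ is closed under finite
intersections, and that $p$ contains one of any two sets whose union is cofinite.

\begin{lem}\label{lem:limit}
Let $\{x_k\}$ be a dense sequence in $X$, let $V_k\supset\{x_1,\dotsc,x_k\}$ be
open sets, and let $p$ be a free ultrafilter on $\N$. Then
\[S=\bigl\{x\in X\colon\{k\colon x\in V_k\}\in p\bigr\}\]
is nowhere meager.
\end{lem}
\begin{proof}
Let $U$ be a non-empty open set and let $G_1\supset G_2\supset\dotsb$ be dense
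open sets. We must find a point of $S$ in $U\cap\bigcap_nG_n$.
Since $X$ is perfect, each non-empty open set contains $x_k$ for infinitely
many $k$.

Put $U_1=U_2=U$ and choose $k_1$ with $x_{k_1}\in U_1\cap G_1$.
Suppose that non-empty open sets $U_n,U_{n+1}$ and an index $k_n$ with
$x_{k_n}\in U_n\cap G_n$ have been chosen.
First choose $k_{n+1}>k_n$ with $x_{k_{n+1}}\in U_{n+1}\cap G_{n+1}$.
Then, as $x_{k_n}\in V_k$ for all $k\geq k_n$, choose an open ball $U_{n+2}$
around $x_{k_n}$, of diameter less than $1/n$, such that
\[\overline{U_{n+2}}\subset U_n\cap G_n\cap\bigcap_{k_n\leq k<k_{n+1}}V_k.\]

By completeness, the sets $U_1,U_3,U_5,\dotsc$ have a common point $y$, and the
sets $U_2,U_4,U_6,\dotsc$ have a common point $z$. Both points lie in
$U\cap\bigcap_nG_n$, because the $G_n$ decrease.
For $k_n\leq k<k_{n+1}$, the set $V_k$ contains $y$ if $n$ is odd and $z$ if $n$
is even. Hence $\{k\colon y\in V_k\}\cup\{k\colon z\in V_k\}$ is cofinite,
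and so $y\in S$ or $z\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote the sets in (1) and (3) by $H$ and $H_n$. The family $H$ is hereditary,
and it is $G_\delta$ because the maps $A\mapsto\bigcup_{j=0}^Nf^j(A)$ are
continuous. Being a continuous preimage of $H$, each $H_n$ is $G_\delta$ as well.
So only density is at issue in (1) and (3).

For $S\subset X$, let $\widehat S=\bigcup_{j\geq0}f^j(S)$ be the smallest
$f$-invariant set containing $S$. The finite subsets of $\widehat S$ are the
subsets of the sets $\bigcup_{j=0}^Nf^j(E)$ with $E\in FIN(S)$ and $N\geq1$.
Since $Q$ is hereditary, it follows that
\begin{equation}\label{eq:orbit}
\widehat S\text{ is $\alpha_Q$-dependent}\iff FIN(S)\subset H.\tag{$*$}
\end{equation}
We prove
(1)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(5)$\Rightarrow$(4)$\Rightarrow$(6)$\Rightarrow$(1).

\smallskip
(1)$\Rightarrow$(3)
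Given non-empty open sets $U_1,\dotsc,U_n\subset X$, some $A\in H$ meets all of
them. Pick $x_i\in A\cap U_i$. Then $(x_1,\dotsc,x_n)\in H_n$, as $H$ is
hereditary.

\smallskip
(3)$\Rightarrow$(2)
Let $\{O_i\}_{i\geq 1}$ be a base of $C(X)$ consisting of non-empty open sets,
and consider the Polish space $P=\prod_iO_i$. For each $N$ the set
\[P_N=\{(A_i)\in P\colon A_1\cup\dotsb\cup A_N\in H\}\]
is $G_\delta$. It is also dense. Indeed, approximate $A_1,\dotsc,A_N$ by finite
sets, list the points of these sets one block after another to form a tuple in
some $X^n$, and move this tuple slightly into $H_n$. The moved blocks still
approximate $A_1,\dotsc,A_N$, and their union belongs to $H$.
By Lemma~\ref{lem:cantor}, the set $\{(A_i)\in P\colon A_N\in CANTOR(X)\}$ is
comeager in $P$ for each $N$. The Baire category theorem now gives a sequence
of Cantor sets $(A_i)\in\bigcap_NP_N$. It is dense because $A_i\in O_i$,
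so it satisfies (2).

\smallskip
(2)$\Rightarrow$(5)
The set $M=\bigcup_{j\geq 0}\bigcup_{i\geq 1}f^j(A_i)$ is $F_\sigma$ and
$f$-invariant. Each finite subset of $M$ lies in one of the unions in (2), so
$M$ is $\alpha_Q$-dependent. If $U$ is non-empty and open, then the open set
$C(U)$ meets $CANTOR(X)$ by Lemma~\ref{lem:cantor}, and therefore contains some
$A_i$. Thus $M$ is $c$-dense.

\smallskip
(5)$\Rightarrow$(4)
Take $\widehat D$, where $D$ is a countable dense subset of the set in (5).

\smallskip
(4)$\Rightarrow$(6)
Let $D=\{x_1,x_2,\dotsc\}$ be as in (4). Then $FIN(D)\subset H$ by
\eqref{eq:orbit}. Write $H=\bigcap_kW_k$ with $W_1\supset W_2\supset\dotsb$ open.
Lemma~\ref{lem:nbhd} gives open sets $V_k\supset\{x_1,\dotsc,x_k\}$ with
$C(V_k)\subset W_k$. Fix a free ultrafilter $p$ and let $S$ be the nowhere meager
set of Lemma~\ref{lem:limit}. If $E\in FIN(S)$, then
$\{k\colon E\subset V_k\}\in p$. So $E\in W_k$ for infinitely many $k$,
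and hence $E\in H$. By \eqref{eq:orbit}, $\widehat S$ satisfies (6).

\smallskip
(6)$\Rightarrow$(1)
If $S$ is as in (6), then $S$ is dense, so $FIN(S)$ is dense in $C(X)$.
By \eqref{eq:orbit}, $FIN(S)\subset H$.
\end{proof}

\begin{remark}
The set $S$ built in (4)$\Rightarrow$(6) contains $D$. Thus every set as in (4)
extends to a set as in (6). Apart from dependent choice, the proof uses only the
existence of a free ultrafilter on $\N$. Some non-constructive ingredient is to
be expected: by the example in \cite[Section 1]{BZ15}, it can happen that no set
as in (6) has the Baire property, even when $f$ is the identity.
\end{remark}

\section{Nowhere meager free sets for uncountably many relations}
Let $\mathcal{R}$ be a family of relations $R\subset X^n$, where $n\geq 1$
depends on $R$. A subset of $X$ is \emph{$\mathcal{R}$-free} if no tuple of
distinct points from it belongs to a member of $\mathcal{R}$.
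Let $\covM$ be the least number of meager sets that cover a non-empty perfect
Polish space; it does not depend on the space.
Let $\mathfrak{d}$ be the least size of a family of functions $\N\to\N$ such that
every function $\N\to\N$ is eventually dominated by one of them.
Then $\aleph_1\leq\covM\leq\mathfrak{d}$; see \cite[Section 5]{B10} and
\cite[Section 2]{MRZ17}.

Medini, Repov\v{s} and Zdomskyy proved the following statement under additional
hypotheses on cardinal invariants, and asked whether it holds in ZFC
\cite[Question 1]{MRZ17}. We know of no earlier answer. As they observe, the
bound $\covM$ cannot be improved.

\begin{thm}
Let $\mathcal{R}$ be a family of fewer than $\covM$ meager relations on a
non-empty perfect Polish space $X$. Then $X$ has a nowhere meager
$\mathcal{R}$-free subset.
\end{thm}
\begin{proof}
Cover each relation by countably many closed nowhere dense sets, and intersect
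these with the closed sets
$\{(y_1,\dotsc,y_n)\colon d(y_i,y_j)\geq1/m\text{ for }i\neq j\}$, $m\in\N$.
In this way we may assume that each $R\in\mathcal{R}$ is closed, is nowhere
dense, and contains only tuples of distinct points.

Let $\{U_i\}_{i\geq 1}$ be a base of $X$ consisting of non-empty open sets. For
$R\subset X^n$ in $\mathcal{R}$ and distinct indices $i_1,\dotsc,i_n$, the
condition $(x_{i_1},\dotsc,x_{i_n})\in R$ defines a nowhere dense subset of the
perfect Polish space $\prod_iU_i$. There are fewer than $\covM$ such subsets,
so some sequence $(x_i)$ avoids them all. This sequence is dense, and the sets
$F_k=\{x_1,\dotsc,x_k\}$ satisfy $F_k^n\cap R=\emptyset$. As $R$ is closed,
there is $h_R\colon\N\to\N$ with
\[B\bigl(F_k,1/h_R(k)\bigr)^n\cap R=\emptyset\quad\text{for all }k.\]

There are fewer than $\mathfrak{d}$ pointwise maxima of finitely many $h_R$, so
some $g\colon\N\to\N$ exceeds each of these maxima infinitely often. Hence any
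finitely many of the sets $I_R=\{k\colon g(k)\geq h_R(k)\}$ have infinite
intersection, and some free ultrafilter $p$ contains every $I_R$.
Apply Lemma~\ref{lem:limit} with this $p$ and $V_k=B(F_k,1/g(k))$ to get a
nowhere meager set $S$. Given $R\subset X^n$ in $\mathcal{R}$ and
$y_1,\dotsc,y_n\in S$, there is $k\in I_R$ with $y_1,\dotsc,y_n\in V_k$.
Therefore $(y_1,\dotsc,y_n)\notin R$.
\end{proof}

\end{document}
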